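\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spurious limits of Taylor and Laplace series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subsequence of the Taylor polynomials of a holomorphic function on the unit disc may converge, at a boundary point, to a value other than the nontangential limit. We characterize the sets on which this can happen: they are the subsets of countable unions of compact sets whose Green functions have no Lipschitz point. We also find all the functions that can arise as uniform limits when the function is holomorphic across the set. By a different method we prove that such limits are confined to null sets for the Laplace series of an arbitrary harmonic function on the unit ball of $\R^N$, and for the spherical partial sums of multiple Fourier series.
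\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 30B30, 30C85, 30K05, 31B25, 42B08.}
Let $f$ be holomorphic on the unit disc $\D$, and write $S_n$ or $S_nf$ for its Taylor polynomial of degree $n$ about $0$. We say that a subsequence $(S_{n_k})$ has a \textit{spurious limit} at a point $\zeta$ of the unit circle $\T$ if $\lim_k S_{n_k}(\zeta)$ and the nontangential limit of $f$ at $\zeta$ both exist finitely, and are different. Abel's theorem rules this out for the full sequence. For subsequences, the basic problem is to decide on which sets it can occur, and which limit functions then appear.

Let $\mathcal H$ be the Fr\'echet space of holomorphic functions on $\C\setminus\{1\}$. Beise, Meyrath and M\"uller \cite{BMM} considered Dirichlet sets $K\subset\T\setminus\{1\}$, that is, compact sets on which some subsequence of $(z^n)$ tends uniformly to $1$. They proved that, for a generic $f\in\mathcal H$, every continuous function on $K$ is a uniform limit of partial sums. In the opposite direction, Gardiner and Manolaki \cite{GM} proved that, for any $f$ and any subsequence, spurious limits occur only on a set of zero arc length. There is a wide gap between Dirichlet sets and null sets. We will close it, and the answer turns out to depend on neither arithmetic nor measure.

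Throughout, $K$ denotes a compact proper subset of $\T$, and $\sigma$ is normalized arc length. If $K$ is non-polar, $g_K$ denotes the Green function of its complement with pole at $\infty$. We call $\zeta\in K$ a \textit{Lipschitz point} of $K$ if $K$ is non-polar and
\[
g_K(z)=O(|z-\zeta|)\qquad(z\to\zeta),
\]
and we call $K$ \textit{sparse} if it has no Lipschitz point. For subsets of a line, such points arise in Benedicks' work \cite{Ben} on Denjoy domains, and Carleson and Totik \cite{CT} have described them by a capacity condition of Wiener type. We will not need those results.

\begin{theorem}\label{main}
The following conditions on a set $E\subset\T$ are equivalent:
\begin{enumerate}
\item[(a)] there are a holomorphic function on $\D$ and a subsequence of its Taylor polynomials that has a spurious limit at every point of $E$;
\item[(b)] $E$ is contained in a countable union of sparse compact sets.
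\end{enumerate}
If $1\notin E$, they are also equivalent to:
\begin{enumerate}
\item[(c)] for all $f$ in a residual subset of $\mathcal H$, every continuous function on $\T\setminus\{1\}$ is the pointwise limit on $E$ of a subsequence of $(S_nf)$.
\end{enumerate}
\end{theorem}

Almost every point of a compact set is a Lipschitz point (Lemma \ref{green}), so Theorem \ref{main} contains the theorem of \cite{GM}. It also shows that the existence of nontangential limits restricts the set $E$ exactly as much as analytic continuation does. For uniform convergence we can identify the limit functions themselves.

\begin{theorem}\label{unif}
Let $K\subset\T\setminus\{1\}$ be compact. If $f\in\mathcal H$, then any uniform limit on $K$ of a subsequence of $(S_nf)$ belongs to
\[
\{\phi\in C(K):\ \phi=f\text{ at every Lipschitz point of }K\}.
\]
For all $f$ in a residual subset of $\mathcal H$, every member of this set is such a limit.
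\end{theorem}

Thus the conclusion of Beise, Meyrath and M\"uller holds for $K$ if and only if $K$ is sparse. The proof allows the degrees to be drawn from any infinite set prescribed in advance. Polar sets are sparse by definition, and Lemma \ref{green} shows that $K$ is sparse whenever
\[
\int_\T\frac{\dist(t,K)}{|t-\zeta|^2}\,d\sigma(t)=\infty\qquad(\zeta\in K).
\]
This holds for the Cantor set formed from an arc by removing, at stage $j$, the middle proportion $\varepsilon_j$ of each remaining arc, provided that $\sum\varepsilon_j^2=\infty$. Such sets can have Hausdorff dimension $1$. They include the ternary set, which is not a Dirichlet set. On the other hand, some very small sets admit no spurious behaviour of this kind.

\begin{proposition}\label{example}
There is a non-empty compact set $K\subset\T\setminus\{1\}$, of Hausdorff dimension $0$, in which the Lipschitz points are dense. It does not satisfy the conditions of Theorem \ref{main}, and for $f\in\mathcal H$ the only possible uniform limit on $K$ of partial sums is $f$.
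\end{proposition}

We now turn to higher dimensions. A real harmonic function $h$ on the unit ball $B$ of $\R^N$ has an expansion $\sum H_j$ in homogeneous harmonic polynomials, its Laplace series. We again write $S_n$ for the partial sums, and $h^*$ for the finite nontangential limit of $h$ where it exists. The argument of \cite{GM} rests on the subharmonicity of $\log|S_n-f|$, which has no counterpart when $N\ge3$. Its conclusion nevertheless survives, in a stronger form that assumes neither convergence nor boundedness of the subsequence.

\begin{theorem}\label{laplace}
Let $h$ be harmonic on the unit ball of $\R^N$ $(N\ge2)$, and let $(S_{n_k})$ be any subsequence of the partial sums of its Laplace series. Then
\[
\liminf_{k\to\infty}S_{n_k}(\zeta)\le h^*(\zeta)\le\limsup_{k\to\infty}S_{n_k}(\zeta)
\]
at almost every $\zeta\in\partial B$ where $h^*(\zeta)$ exists.
\end{theorem}

\begin{corollary}\label{cor}
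Suppose that two subsequences of $(S_n)$ converge to different limits at each point of a set $E\subset\partial B$. Then, for almost every $\zeta\in E$, the function $h$ takes every real value in every open truncated cone in $B$ with vertex $\zeta$ and axis along the radius.
\end{corollary}

Indeed, Theorem \ref{laplace} shows that $h^*$ exists almost nowhere on $E$. By a theorem of Carleson \cite{Car}, it exists at almost every point where $h$ is bounded on one side in some such cone. The corollary applies in particular to universal Laplace series, whose partial sums approximate arbitrary harmonic polynomials on spherical caps.

The same method applies to multiple Fourier series. In several variables the partial sums of an integrable function need not converge in measure, so it is not clear that a convergent subsequence has the right limit. Konyagin \cite{Kon} proved that it does for cubic and rectangular sums. The next result covers spherical sums, and imposes no condition on the shape of the index sets beyond a bounded ratio of radii.

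\begin{theorem}\label{fourier}
Let $f\in L^1(\T^d)$, $M\ge1$ and $n_k\to\infty$. Suppose that $\Lambda_k\subset\Z^d$ contains every $\xi$ with $|\xi|\le n_k$ and none with $|\xi|>Mn_k$, and let $S_{\Lambda_k}f=\sum_{\xi\in\Lambda_k}\widehat f(\xi)e^{i\xi\cdot x}$. Then, almost everywhere,
\[
\liminf_{k\to\infty}\re S_{\Lambda_k}f\le\re f\le\limsup_{k\to\infty}\re S_{\Lambda_k}f .
\]
In particular, $\lim_kS_{\Lambda_k}f=f$ at almost every point where the limit exists.
\end{theorem}

We do not determine the exceptional sets exactly in higher dimensions.

The proof that (a) implies (b) takes from \cite{GM} the idea of applying Bernstein's lemma on a sawtooth region. It combines this with a rescaling of the partial sums, a device that goes back to Rogosinski and to Marcinkiewicz and Zygmund (see \cite{Zyg}). The converse uses Hermite's interpolation formula in the manner of Walsh. For Theorems \ref{laplace} and \ref{fourier} we construct, by counting dimensions, a polynomial that vanishes to high order in the gaps of a given set. It plays a role similar to that of a Beurling--Malliavin multiplier.

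\section{Proof of Theorem \ref{main}}

We use the potential theory of \cite{Ran}. If $K$ is non-polar, with equilibrium measure $\mu$, then
\[
g_K(z)=\int\log|z-t|\,d\mu(t)-\log\capa K\qquad(z\in\C).
\]
This function is locally bounded, is at least $\log^+|z|$, and vanishes on $K$ outside a polar set. In $\D$ it is the Poisson integral of its values on $\T$. From the identity
\begin{equation}\label{id}
|r\zeta-t|^2=r\left\{\frac{(1-r)^2}{r}+|\zeta-t|^2\right\}\qquad(\zeta,t\in\T,\ r>0)
\end{equation}
we see that $g_K(\zeta e^x)-x/2$ is an even continuous function of $x\in\R$ that increases with $|x|$, and that
\begin{equation}\label{mono}
\frac{r\,g_K(r\zeta)}{1-r^2}\ \uparrow\ I_K(\zeta):=\int_\T\frac{g_K(t)}{|t-\zeta|^2}\,d\sigma(t)\qquad(r\uparrow1).
\end{equation}
Note that $I_K=\infty$ on $\T\setminus K$. The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next.

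\begin{lemma}\label{green}
Let $K$ be non-polar.
\begin{enumerate}
\item[(i)] $\zeta$ is a Lipschitz point of $K$ if and only if $I_K(\zeta)<\infty$. In this case $g_K(\zeta e^w)\le C|w|$ for all $w\in\C$.
\item[(ii)] $g_K\ge c\dist(\cdot,K)$ on $\T$. Hence $\dist(t,K)=o(|t-\zeta|)$ as $t\in\T$ tends to a Lipschitz point $\zeta$.
\item[(iii)] Almost every point of $K$ is a Lipschitz point.
\item[(iv)] If $\zeta$ is a Lipschitz point of $K$, and a compact set $K'\subsetneq\T$ contains all points of $K$ near $\zeta$, then $\zeta$ is a Lipschitz point of $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Necessity follows from (\ref{mono}). Conversely, let $I_K(\zeta)<\infty$, $w=x+iy$ and $s=|w|$. The monotonicity in $|x|$, Harnack's inequality in $\D$ and (\ref{mono}) give
\[
g_K(\zeta e^w)\le g_K(\zeta e^{-s+iy})+s\le Cg_K(\zeta e^{-s})+s\le Cs .
\]

(ii) The function $\tilde g=2g_K-\log|z|$ is harmonic off $K\cup\{0\}$ and satisfies $\tilde g\ge|\log|z||$. The first assertion follows on averaging $\tilde g$ over the circle of centre $t$ and radius $\dist(t,K)/4$. The second follows from it and the finiteness of $I_K(\zeta)$.

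(iii) If $g_K(\zeta)=0$, then (\ref{id}) yields, for $r<1$,
\[
g_K(r\zeta)\le\frac12\int\log\Big(1+\frac{(1-r)^2}{|t-\zeta|^2}\Big)d\mu(t)\le C(1-r)\sup_{s>0}\frac{\mu(D(\zeta,s))}{s}.
\]
The supremum is finite for almost every $\zeta$.

(iv) The set $K'$ is non-polar, since otherwise $g_K$ would be positive and harmonic near $\zeta$. Choose $\delta\le1$ so that $K\cap D\subset K'$, where $D=\{\zeta e^w:|w|<\delta\}$, and let $M$ be an upper bound for $g_{K'}$ on $\overline D$. With $w=x+iy$, the function
\[
M\delta^{-2}(y^2-x^2)+2M\delta^{-1}\tilde g(\zeta e^w)
\]
is harmonic on $D\setminus K$. Its lower limits are at least $M$ on $\partial D$, and at least $0$ on $K\cap D$. By the extended maximum principle it majorizes $g_{K'}$, and so
\begin{equation}\label{local}
g_{K'}(r\zeta)\le\frac{2M}{\delta}\{2g_K(r\zeta)-\log r\}\qquad(e^{-\delta}<r\le1).
\end{equation}
Now apply (\ref{mono}) and (i).
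\end{proof}

The derivation of (\ref{local}) used only that $K$ and $K'$ are non-polar and that $K\cap D\subset K'$. For $0<\eta\le1/2$ we define the sawtooth region
\[
\omega_\eta(K)=\{z\in\D:\ \dist(z/|z|,K)<1-|z|<\eta\}.
\]

\begin{proposition}\label{rigid}
Suppose that $K$ has a Lipschitz point. Let $f$ be holomorphic on $\D$, let $a,b\in\C$ and $\varepsilon>0$. If $|f-a|\le\varepsilon$ on $\omega_{\eta_0}(K)$ for some $\eta_0$, and $|S_n-b|\le\varepsilon$ on $K$ for infinitely many $n$, then $|a-b|\le2\varepsilon$.
\end{proposition}

\begin{proof}
We may assume that the Lipschitz point is $1$, and we consider only those $n$ for which the hypothesis holds. Let $C_0=|a|+|b|+2\varepsilon$ and
\[
u_n=\frac1n\log\frac{|S_n-f|}{C_0}.
\]
Fix $\eta<\eta_0$, and let $\omega=\omega_\eta(K)$. Bernstein's lemma (Theorem 5.5.7 of \cite{Ran}) gives $|S_n|\le(|b|+\varepsilon)e^{ng_K}$, and the Cauchy estimates give $\sup_\D|S_n|\le e^{o(n)}$. Hence, for large $n$,
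\[
u_n\le\min\{g_K,\eta\}\ \text{ on }\overline\omega\cap\D,\qquad u_n(z)\le\tfrac12\log|z|\ \text{ when }|z|=1-\eta .
\]
Also, $\limsup u_n\le0$ at points of $K$ approached from within $\omega$.

Let $v$ be the Poisson integral of $\min\{g_K,\eta\}$. The remaining points $z\in\partial\omega$ satisfy $1-|z|=\dist(z/|z|,K)=s$ for some $s\in(0,\eta)$. On the arc $\T\cap D(z/|z|,s/2)$ we have $g_K\ge cg_K(z)$ by Harnack's inequality, and $g_K\ge cs$ by Lemma \ref{green}(ii). This arc has harmonic measure at least $c$ at $z$. Thus
\[
u_n(z)-\tfrac12\log|z|\le\min\{g_K(z),\eta\}+s\le C_1v(z),
\]
where $C_1$ is an absolute constant. The maximum principle now shows that $u_n\le\frac12\log|\cdot|+C_1v$ on $\omega$. By (\ref{id}),
\[
v(r)\le4(1-r)\int_\T\frac{\min\{g_K(t),\eta\}}{|t-1|^2}\,d\sigma(t)\qquad(\tfrac12\le r<1),
\]
and the integral tends to $0$ with $\eta$ because $I_K(1)<\infty$. If $\eta$ was chosen small enough, we therefore have, for large $n$,
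\begin{equation}\label{radius}
|S_n(r)-f(r)|\le C_0r^{n/4}\qquad(1-\eta<r<1).
\end{equation}

By Lemma \ref{green}(i), the entire functions $w\mapsto S_n(e^{w/n})$ are bounded by $C_0e^{C|w|}$. A subsequence converges locally uniformly to an entire function $F$ of exponential type. Lemma \ref{green}(ii) shows that $|F-b|\le\varepsilon$ on the imaginary axis, while (\ref{radius}) gives
\[
|F(-x)-a|\le\varepsilon+C_0e^{-x/4}\qquad(x>0).
\]
The Phragm\'en--Lindel\"of principle, applied in two quadrants, shows that $F$ is bounded on the left half-plane. Hence $|F-b|\le\varepsilon$ there. We finish by letting $x\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (a) holds for $f$ and $(n_k)$. Given distinct $a,b\in\mathbb Q+i\mathbb Q$ and an integer $j\ge2$, let $K$ be the set of points $\zeta$ in the closed upper (or lower) semicircle such that
\[
|f-a|\le\frac{|a-b|}3\ \text{ on }\omega_{1/j}(\{\zeta\}),\qquad|S_{n_k}(\zeta)-b|\le\frac{|a-b|}3\quad(k\ge j).
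\]
These countably many sets are compact and cover $E$. Each is sparse, by Proposition \ref{rigid}. Thus (b) holds.

Next suppose that $1\notin E$ and $E\subset\bigcup_jA_j$, where each $A_j$ is compact and sparse. Let
\[
K_m=\bigcup_{j\le m}\big\{\zeta\in A_j:\ \dist(\zeta,\{1\}\cup A_1\cup\dots\cup A_{j-1})\ge1/m\big\}.
\]
This is a finite union of disjoint compact sets, the $j$th of which lies in $A_j$, so it is sparse by Lemma \ref{green}(iv). The sets $K_m$ increase, and their union contains $E$. By Theorem \ref{unif}, which we prove in the next section, there is a residual set of functions $f\in\mathcal H$ whose partial sums approximate every continuous function uniformly on each $K_m$. Given $\phi$, we choose $n_1<n_2<\cdots$ so that $|S_{n_m}-\phi|<1/m$ on $K_m$. This proves (c).

The choice $\phi=f+1$ shows that (c) implies (a). Finally, any set satisfying (b) is null by Lemma \ref{green}(iii), so we can rotate it to avoid $1$. Hence (b) implies (a) in general.
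\end{proof}

\section{Proof of Theorem \ref{unif}}

Suppose that $f\in\mathcal H$, that $S_{n_k}\to\phi$ uniformly on $K$, and that $\zeta$ is a Lipschitz point of $K$. Given $\varepsilon>0$, we apply Proposition \ref{rigid}, with $a=f(\zeta)$ and $b=\phi(\zeta)$, to the intersection of $K$ with a short closed arc centred at $\zeta$. This is permitted by Lemma \ref{green}(iv), and shows that $|\phi(\zeta)-f(\zeta)|\le2\varepsilon$. The first assertion follows.

For the second assertion we may assume that $K$ is non-polar. Otherwise we adjoin a closed arc disjoint from $K\cup\{1\}$, which creates no Lipschitz point in the original set. The main step is as follows.

\begin{proposition}\label{approx}
Let $J\subset\T$ be a closed arc that has its endpoints outside $K$ and contains no Lipschitz point of $K$. Let $0<\delta<\min\{1/2,\dist(1,K)\}$. Then there are rational functions $e_n$, with poles only in $D(1,\delta)$, such that $e_n\to0$ uniformly on $\C\setminus D(1,\delta)$ and $S_{n-1}e_n\to1_J$ uniformly on $K$.
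\end{proposition}

\begin{proof}
Let $a=1-\delta/2$, and let $\gamma$ be the circle of centre $a$ and radius $\delta/4$. It lies in $\{|z|\le\beta\}$, where $\beta=1-\delta/4$. Let $G$ be the Green function of the complement of $K$ with pole at $a$. By the maximum principle, $G\ge cg_K$ on $\{|z|\le2\}\setminus K$. We fix $\varepsilon>0$ so that
\begin{equation}\label{eps}
\varepsilon\max_\gamma G<\log(1/\beta).
\end{equation}

For $r\in(\beta,1)$ let $\Gamma$ be the positively oriented boundary of the sector $\{s\zeta:r\le s\le1/r,\ \zeta\in J\}$. We claim that, if $r$ is close to $1$, then
\begin{equation}\label{contour}
\varepsilon G(w)+\log|w|>0\qquad(w\in\Gamma).
\end{equation}
This is obvious on the outer arc. It holds on the radial sides because $G$ is bounded below there by a positive constant independent of $r$. On the inner arc we use the fact that $I_K=\infty$ on $J$. By Dini's theorem the convergence in (\ref{mono}) is uniform on $J$, so $G(r\zeta)/\log(1/r)\to\infty$ uniformly there. This proves the claim, and we fix such a value of $r$.

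The Fekete polynomials for the image of $K$ under $z\mapsto1/(z-a)$ provide polynomials $q_m$ of degree $m$ in $1/(z-a)$ such that $\max_K|q_m|=1$ and $m^{-1}\log|q_m|\to G$ locally uniformly on $\C\setminus(K\cup\{a\})$; see Theorem 5.5.7 of \cite{Ran}. For large $n$ we put $m=\lfloor\varepsilon n\rfloor$ and
\[
R_n(z)=\frac1{2\pi i}\int_\Gamma\Big(1-\frac{q_m(z)}{q_m(w)}\Big)\frac{w^{-n}}{w-z}\,dw .
\]
Then $R_n$ is a polynomial in $1/(z-a)$ without constant term. By (\ref{contour}), $w^{-n}/q_m(w)\to0$ uniformly on $\Gamma$. Cauchy's formula therefore shows that
\[
z^nR_n(z)\to1_J(z)\ \text{ uniformly on }K,\qquad|R_n|\le C|q_m|\ \text{ on }\gamma .
\]

Let $-e_n$ be the principal part of $z^nR_n(z)$ at $a$. Thus $z^nR_n+e_n$ is a polynomial of degree less than $n$. Since $R_n$ is holomorphic at $0$, this polynomial is $S_{n-1}e_n$. Outside $D(1,\delta)$ we have
\[
|e_n(z)|=\Big|\frac1{2\pi i}\int_\gamma\frac{w^nR_n(w)}{z-w}\,dw\Big|\le C\beta^n\max_\gamma|q_m|,
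\]
which tends to $0$ by (\ref{eps}). Hence $S_{n-1}e_n=z^nR_n+e_n\to1_J$ uniformly on $K$.
\end{proof}

Let $\mathcal I$ be the space of continuous functions on $K$ that vanish at all Lipschitz points, and let $\psi\in\mathcal I$. Interior points of arcs contained in $K$ are Lipschitz points, so $K$ contains no arc near any point where $\psi\ne0$. It follows that $\psi$ is a uniform limit on $K$ of linear combinations of functions $1_J$, with $J$ as in Proposition \ref{approx}.

We claim that, for each $k\in\mathbb N$, the open set
\[
\mathcal O(\psi,k)=\{f\in\mathcal H:\ \max_K|S_nf-f-\psi|<1/k\text{ for some }n\ge k\}
\]
is dense in $\mathcal H$. Let $f_0\in\mathcal H$ and $L=\{|z|\le1/\delta\}\setminus D(1,\delta)$, where $\delta$ is small. By Runge's theorem we can approximate $f_0$ on $L$ by a rational function $f_1$ with poles only at $1+\delta/2$ and $\infty$. Then $S_nf_1\to f_1$ uniformly on $\T$. For any sufficiently large $n$, we can add to $f_1$ a linear combination of the functions from Proposition \ref{approx} to obtain a rational function $f_2$ that is close to $f_0$ on $L$ and satisfies $\max_K|S_nf_2-f_2-\psi|<1/k$. With $n$ now fixed, we use Runge's theorem again to approximate $f_2$ on $L$ by a member of $\mathcal H$. Since $L$ contains $K$ and a neighbourhood of $0$, a close enough approximation preserves the last inequality. This proves the claim.

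The intersection of the sets $\mathcal O(\psi,k)$, over all $k$ and all $\psi$ in a countable dense subset of $\mathcal I$, is the required residual set. \qed

\section{Proof of Proposition \ref{example}}

We construct decreasing sets $K_n$, each a finite union of non-degenerate closed arcs, and increasing finite sets $Z_n$. The set $Z_n$ will lie in the interior of $K_n$ relative to $\T$, and every point of $K_n$ will be within distance $1/n$ of $Z_n$. Let $K_1$ be an arc that avoids $1$. Given $K_n$ and $Z_n$, let $U\subset K_n$ be a union of short closed arcs centred at the points of $Z_n$. For large $N$ we define
\[
A_N=\{t\in\T:|t^N-1|\le e^{-\sqrt N}\},\qquad K_{n+1}=U\cup(K_n\cap A_N),
\]
with any isolated points deleted.

The set $A_N$ is the preimage under $z^N$ of an arc of capacity comparable to $e^{-\sqrt N}$, so $g_{A_N}\le CN^{-1/2}$ on $\T$. Also $g_{K_{n+1}}\le g_U$. Hence (\ref{local}) shows that, as $N\to\infty$, the functions $g_{K_{n+1}}$ tend boundedly to $0$ on the interior of $K_n$. Off $K_n$, the difference $g_{K_{n+1}}-g_{K_n}$ is the bounded harmonic function with boundary values $g_{K_{n+1}}$, so it too tends boundedly to $0$. Both Green functions vanish on $U$. Thus, by taking first $U$ short and then $N$ large, we can arrange that
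\[
I_{K_{n+1}}(\zeta)\le I_{K_n}(\zeta)+2^{-n}\qquad(\zeta\in Z_n),
\]
and that the lengths $l_i$ of the arcs of $K_{n+1}$ satisfy $\sum l_i^{1/n}<1/n$. We then choose $Z_{n+1}$.

The set $K=\bigcap K_n$ has Hausdorff dimension $0$, and $\bigcup Z_n$ is dense in it. For $\zeta\in\bigcup Z_n$ the numbers $I_{K_n}(\zeta)$ are bounded. Since $-\log\capa K_n=\int g_{K_n}d\sigma\le4I_{K_n}(\zeta)$, the set $K$ is non-polar. Further, $g_{K_n}\uparrow g_K$ off $K$, so $I_K(\zeta)<\infty$. Thus the Lipschitz points are dense in $K$.

If countably many compact proper subsets of $\T$ cover $K$, then by Baire's theorem one of them contains a non-empty relatively open subset of $K$. By Lemma \ref{green}(iv) it is not sparse. The last assertion follows from Theorem \ref{unif}. \qed

\section{Proofs of Theorems \ref{laplace} and \ref{fourier}}

Let $X$ be either the unit sphere of $\R^{d+1}$ or the torus $\R^d/2\pi\Z^d$. Distances and balls $B(x,r)$ in $X$ are geodesic, and $\|\cdot\|$ is the supremum norm on $X$. For real $n\ge0$, let $\PP_n$ consist of the real polynomials of degree at most $n$ restricted to the sphere, or of the real trigonometric polynomials whose frequencies satisfy $|\xi|\le n$. Then $\PP_m\PP_n\subset\PP_{m+n}$ and $\dim\PP_n\ge cn^d$. We consider
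\[
h(x,t)=\sum_\lambda e^{-\lambda t}Y_\lambda(x)\qquad(x\in X,\ t>0),
\]
where $\log^+\|Y_\lambda\|=o(\lambda)$, and $Y_\lambda$ is a real spherical harmonic of degree $\lambda$, or a real trigonometric polynomial whose frequencies all have length $\lambda$. On the sphere, $h(x,t)$ is the value at $e^{-t}x$ of an arbitrary harmonic function on the ball. We write $h^*(x)$ for the finite nontangential limit of $h$ at $(x,0)$.

\begin{proposition}\label{general}
Let $M\ge1$, $n_k\to\infty$ and $T_k\in\PP_{Mn_k}$. Suppose that $\log^+\|T_k\|=o(n_k)$ and
\[
\int_XpT_k=\sum_\lambda\int_XpY_\lambda\qquad(p\in\PP_{n_k}).
\]
Then $\liminf_kT_k\le h^*$ at almost every point where $h^*$ exists.
\end{proposition}

Theorem \ref{laplace} follows by applying this to $\pm h$, with $T_k=\pm S_{n_k}$. For Theorem \ref{fourier} we let $h$ be the Poisson integral of $\pm\re f$ and $T_k=\pm\re S_{\Lambda_k}f$. Then $\|T_k\|=O(n_k^d)$, and $h^*=\pm\re f$ almost everywhere by Fatou's theorem. The final assertion of that theorem follows on also considering $if$.

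From now on $C$ and $c$ depend only on $d$ and $M$. We first record two polynomial estimates. We embed $X$ in its complexification, which is the quadric $\sum z_j^2=1$ or $\C^d/2\pi\Z^d$. Let $\|P\|_{x,r}$ be the supremum of $|P|$ over the points of the complexification within Euclidean distance $r$ of $x\in X$. The radius $r$ will always be below a small constant, so that normal coordinates about $x$ extend holomorphically to this set with bounded distortion.

Along a geodesic, $P\in\PP_n$ is a bounded function of exponential type at most $n$. By Bernstein's inequality, $P$ has Lipschitz constant at most $n\|P\|$, and the term $P_j$ of degree $j$ in its Taylor series in normal coordinates satisfies $|P_j(v)|\le(n|v|)^j\|P\|/j!$ for real $v$. Passing to complex $v=v'+iv''$ costs a factor of at most $2^j$, because $2^{-j}P_j(v)$ is a Fourier coefficient of $\theta\mapsto P_j(v'\cos\theta+v''\sin\theta)$. Summing over $j\ge\nu$, we obtain
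\begin{equation}\label{schwarz}
\|P\|_{x,r}\le e^{Cnr-\nu}\|P\|\quad\text{if $P\in\PP_n$ vanishes to order $\nu\ge0$ at $x$.}
\end{equation}

Secondly, given $y\in X$ and $l\ge1$, there is $W=W_{y,l}\in\PP_l$ such that $0\le W\le1$ on $X$, $W(y)=1$, and
\begin{equation}\label{fejer}
\|W\|_{x,r}\le Ce^{Clr}\{1+l\dist(x,y)\}^{-2}.
\end{equation}
We take a normalized Fej\'er kernel in $\dist(\cdot,y)$ on the sphere, and a product of such kernels on the torus. This gives (\ref{fejer}) when $r=0$. Next let $Q(x)$ be $1-x\cdot y$ or $\sum(1-\cos(x_j-y_j))$, respectively, so that $\|QW\|\le Cl^{-2}$. If $r\le c\dist(x,y)$, then $|Q|\ge c\dist(x,y)^2$ on the complex ball in question, and we apply (\ref{schwarz}) to $QW$ and to $W$. For larger $r$, the last factor in (\ref{fejer}) is absorbed by the exponential.

\begin{lemma}\label{mult}
Let $x_0$ be a point of density of a compact set $F\subset X$, let $\rho=\dist(\cdot,F)$, and let $A\ge1$. For each sufficiently small $\delta>0$, and then all sufficiently large $n$, there is $m\in\PP_n$ with $\|m\|=1$ such that:
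\begin{enumerate}
\item[(i)] $\|m\|_{x,c\delta}\le2e^{-c\delta n}$ if $x\notin B(x_0,2\delta)$;
\item[(ii)] if $x\in B(x_0,2\delta)$ and $An\rho(x)\ge1$, then $m$ vanishes to order at least $An\rho(x)$ at some point of $B(x,\rho(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l=C_2/\delta$, where $C_2$ is a large constant depending on $d$, and let $b=\lfloor\delta n/(2dC_2+1)\rfloor$. We seek $m$ of the form
\[
m=W^{2db}q,\qquad W=W_{x_0,l},\quad q\in\PP_b .
\]
These functions form a subspace of $\PP_n$ of dimension at least $c(\delta n)^d$.

Every member with $\|m\|=1$ satisfies (i). Indeed, $W\ge1/2$ on $B(x_0,1/(2l))$, so $|q|\le2^{2db}$ there. Chebyshev's growth estimate for trigonometric polynomials, applied along great circles or in each coordinate in turn, gives $|q(x)|\le\{Cl\dist(x,x_0)\}^{2db}$ outside this ball. By (\ref{fejer}),
\[
|m(x)|\le\Big(\frac{C}{l\dist(x,x_0)}\Big)^{2db}\le e^{-b}\qquad(\dist(x,x_0)\ge\delta),
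\]
provided that $C_2$ is large enough. Now let $x\notin B(x_0,2\delta)$, and regard $m$ as an entire function of the arc length $\tau$ along a geodesic from $x$. It is bounded by $e^{-b}$ on $[-\delta,\delta]$, and by $e^{n\delta}$ on the disc $|\tau|\le\delta$. Since $b$ is comparable to $n\delta$, the two-constants theorem bounds it by $e^{-b/2}$ for complex $|\tau|\le c\delta$. Estimating the Taylor terms by Cauchy's inequality, and passing to complex directions as before, we obtain (i).

To obtain (ii), choose a maximal disjoint family among the balls $B(x,\rho(x)/10)$ for which $x\in B(x_0,2\delta)$ and $An\rho(x)\ge1$. Let $x_i$ be their centres. We require $m$ to vanish to order $\lceil2An\rho(x_i)\rceil$ at each $x_i$. Any $x$ as in (ii) satisfies $\dist(x,x_i)\le(\rho(x)+\rho(x_i))/10$ for some $i$. Then $\rho(x_i)\ge9\rho(x)/11$ and $\dist(x,x_i)\le2\rho(x)/9$, so (ii) holds. The chosen balls lie in $B(x_0,3\delta)\setminus F$. Hence the number of linear conditions imposed is at most
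\[
C\sum_i\{An\rho(x_i)\}^d\le C(An)^d\,|B(x_0,3\delta)\setminus F| ,
\]
where $|\cdot|$ denotes volume. For small $\delta$ this is less than the dimension of our space, because $x_0$ is a point of density. So a non-zero solution exists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
We will use a large constant $A$ and a small constant $\varepsilon\in(0,1)$, both depending only on $d$ and $M$. Suppose that the conclusion fails. After multiplying $h$ and $T_k$ by a positive number, we have $\liminf T_k>h^*+2$ on a set of positive measure. After subtracting a constant, we also have $|h^*|<\varepsilon$ on a part of this set of positive measure. We can then find a compact set $F$ of positive measure and $t_0>0$ such that, with $\rho=\dist(\cdot,F)$,
\begin{equation}\label{setup}
T_k\ge1\ \text{ on $F$ for all large }k,\qquad|h(x,t)|\le\varepsilon\ \text{ if }\rho(x)<2t<t_0 .
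\end{equation}
Choose $x_0$ and $\delta$ as in Lemma \ref{mult}, and write $B_0=B(x_0,2\delta)$. Let $k$ be large, let $n=n_k/3$, and let $m$ be given by the lemma. If $A$ is large enough, then (\ref{schwarz}) and (ii) show that
\begin{equation}\label{holes}
\|Q\|_{x,r}\le e^{Cnr-An\rho(x)/2}\|Q\|\qquad(x\in B_0,\ An\rho(x)\ge1),
\end{equation}
both for $Q=m$ and for $Q=m^2T_k$. We will construct $p\in\PP_{n_k}$ and derive incompatible estimates for $\int pT_k$.

\medskip
\noindent\textit{The lower estimate.} Let $P=m^2T_k$. By (i) and (\ref{holes}), $|m|$ attains its maximum at a point where $An\rho<1$. Hence $|m|\ge1/2$ somewhere on $F$, and so $\|P\|\ge1/4$.

The negative part of $P$ is small. Where $n\rho\le A^{-1/2}$ we have $P\ge-CA^{-1/2}\|P\|$, by Bernstein's inequality and the fact that $P\ge0$ on $F$. At the other points of $B_0$ we have $|P|\le e^{-\sqrt A/2}\|P\|$, by (\ref{holes}). Outside $B_0$ we have $|P|\le4e^{-2c\delta n}\|T_k\|$, which tends to $0$. Thus, for large $k$,
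\[
P\ge-CA^{-1/2}\|P\|\quad\text{on }X .
\]
In particular, $P(x_1)=\|P\|$ for some $x_1$. We define
\[
V=(W_{x_1,n/d})^d,\qquad p=m^2V\in\PP_{n_k}.
\]
Then $\int V\le Cn^{-d}$ by (\ref{fejer}), while $P\ge\|P\|/2$ and $V\ge1/2$ on $B(x_1,c/n)$. If $A$ is large enough, it follows that
\begin{equation}\label{lower}
\int_XpT_k=\int_XPV\ge(c-CA^{-1/2})\|P\|n^{-d}\ge cn^{-d}.
\end{equation}

\medskip
\noindent\textit{The upper estimate.} Let $\kappa=(d-1)/2$ on the sphere and $\kappa=0$ on the torus, and let $L=\kappa^2-\Delta_X$. Then $LY_\lambda=(\lambda+\kappa)^2Y_\lambda$. The functions
\[
u=e^{-\kappa t}h,\qquad U=\frac{\sinh(t\sqrt L)}{\sqrt L}\,p=\sum_{j\ge0}\frac{t^{2j+1}}{(2j+1)!}L^jp
\]
satisfy $u_{tt}=Lu$ and $U_{tt}=LU$. By orthogonality and our hypothesis on $T_k$,
\begin{equation}\label{wronskian}
\int_X(uU_t-u_tU)\,dx=\sum_\lambda\int_XpY_\lambda=\int_XpT_k\qquad(t>0).
\end{equation}
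The point of using $U$ is that it depends only locally on $p$. Applying Cauchy's inequality $j$ times, with the radius shrinking by $r/j$ each time, we get $|L^jp(x)|\le(Cj/r)^{2j}\|p\|_{x,r}$. Hence, for small $t>0$,
\begin{equation}\label{U}
|U(x,t)|\le2t\,\|p\|_{x,Ct}.
\end{equation}

Let $\eta>0$ be small compared with $\delta$ and $t_0$, and independent of $k$. We put $\varphi=\min\{\eta,\rho+1/n\}$. Since $\varphi$ has Lipschitz constant at most $1$, there is a smooth function $\chi$ on $X\times(0,\infty)$ such that
\[
\chi=0\ \text{ for }t\le\varphi(x),\qquad\chi=1\ \text{ for }t\ge4\varphi(x),\qquad t|\nabla\chi|+t^2|\Delta\chi|\le C .
\]
Here $\nabla$ and $\Delta$ act in $(x,t)$. We apply Green's formula to $u$ and $\chi U$ on $X\times(0,5\eta)$, use (\ref{wronskian}), and integrate by parts once more. This gives
\[
\int_XpT_k=\iint u\,(2\nabla\chi\cdot\nabla U+U\Delta\chi)=-\iint U\,(2\nabla u\cdot\nabla\chi+u\Delta\chi).
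\]
The integrand vanishes unless $\varphi(x)\le t\le4\varphi(x)$. If $\varphi(x)<\eta$, then $t\ge\rho(x)$ there, and (\ref{setup}) and the interior gradient estimate give $|u|+t|\nabla u|\le C\varepsilon$. If $\varphi(x)=\eta$, the same quantity is bounded by a number $C_\eta$ that does not depend on $k$. Integrating in $t$ and using (\ref{U}), we obtain
\begin{equation}\label{upper}
\Big|\int_XpT_k\Big|\le C\varepsilon\int_{\{\varphi<\eta\}}\|p\|_{x,C\varphi(x)}\,dx+CC_\eta\int_{\{\varphi=\eta\}}\|p\|_{x,C\eta}\,dx .
\end{equation}

For $x\in B_0$ we bound $V$ by (\ref{fejer}), and we bound $m$ by (\ref{holes}), or by (\ref{schwarz}) when $An\rho(x)<1$. Since $A$ is large, this yields
\[
\|p\|_{x,C\varphi(x)}\le Ce^{-n\rho(x)}\{1+n\dist(x,x_1)\}^{-2d}.
\]
For $x\notin B_0$, property (i) and (\ref{schwarz}) yield
\[
\|p\|_{x,C\eta}\le4e^{-2c\delta n+C\eta n}\le4e^{-c\delta n}.
\]
Also, $\rho\ge\eta/2$ on $\{\varphi=\eta\}$ when $k$ is large. Thus the right side of (\ref{upper}) is at most $C\varepsilon n^{-d}$ plus a term that decays exponentially in $n$. For small $\varepsilon$ and large $k$ this contradicts (\ref{lower}).
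\end{proof}

\begin{thebibliography}{9}

\bibitem{BMM} H.-P. Beise, T. Meyrath and J. M\"uller, Mixing Taylor shifts and universal Taylor series, \textit{Bull. Lond. Math. Soc.} 47 (2015), 136--142.

\bibitem{Ben} M. Benedicks, Positive harmonic functions vanishing on the boundary of certain domains in $\R^n$, \textit{Ark. Mat.} 18 (1980), 53--72.

\bibitem{Car} L. Carleson, On the existence of boundary values for harmonic functions in several variables, \textit{Ark. Mat.} 4 (1962), 393--399.

\bibitem{CT} L. Carleson and V. Totik, H\"older continuity of Green's functions, \textit{Acta Sci. Math. (Szeged)} 70 (2004), 557--608.

\bibitem{GM} S. J. Gardiner and M. Manolaki, A convergence theorem for harmonic measures with applications to Taylor series, \textit{Proc. Amer. Math. Soc.} 144 (2016), 1109--1117.

\bibitem{Kon} S. V. Konyagin, On the Pringsheim convergence of a subsequence of partial sums of a Fourier trigonometric series, \textit{Trudy Inst. Mat. Mekh. UrO RAN} 28 (2022), no.~4, 121--127.

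\bibitem{Ran} T. Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Zyg} A. Zygmund, \textit{Trigonometric Series}, 2nd ed., Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
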